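\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\allowdisplaybreaks

\begin{document}

\title[Boundary control of KP--II]{Global Boundary Controllability of the KP--II Equation on a Rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Kadomtsev--Petviashvili II (KP--II) equation on a rectangle, with zero Dirichlet data and two controls acting on one side. Using the Fourier--Laplace method and restricted norms, we prove that the problem is globally well--posed in $L^2$ and that the nonlinear part of the solution map is compact. We then show that on every rectangle any two states in $L^2$, of any size, can be joined in any positive time. This fails if either control is removed.
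\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=(0,L)\times(0,B)$. This paper is about the following boundary control system for the KP--II equation:
\begin{equation}\label{kp}
\left\{
\begin{array}{l}
u_t+u_x+u_{xxx}+uu_x+v_y=0,\quad v_x=u_y,\quad (x,y)\in\Omega,\ t>0,\\
u|_{\partial\Omega}=0,\quad u_x(L,y,t)=h(y,t),\quad v(L,y,t)=g(y,t),\\
u(\cdot,0)=u_0\in L^2(\Omega).
\end{array}
\right.
\end{equation}
All functions are real valued. In the water wave context $u$ is the elevation of the surface and $v$ is the transverse velocity. We take the control $(h,g)$ in
$$\cH_T=L^2((0,B)\times(0,T))^2,$$
which is the space dictated by the energy identity.

The Cauchy problem for KP--II is well understood. Bourgain \cite{Bou} proved global well--posedness in $L^2$ on the plane and on the torus. The cylinder was treated in \cite{MST}, and the scaling critical space in \cite{HHK}. Much less is known when there is a boundary. Mantzavinos and Fokas \cite{MF} studied the half--plane by inverse scattering methods. Erdo\u{g}an, G\"urel and Tzirakis \cite{EGT} proved local well--posedness and nonlinear smoothing for the fifth order equation on the half--plane $y>0$. Energy decay on a bounded domain was considered in \cite{GP}.

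Boundary control of the KdV equation with zero Dirichlet data goes back to Rosier \cite{Ros}. He proved local exact controllability by the Neumann value at the right endpoint, unless the length of the interval belongs to a discrete critical set. For obstructions at critical lengths see \cite{CKN}. Chapouly \cite{Cha} controlled large states in short time by using all three boundary values together with an interior force independent of $x$. The question of doing this with boundary controls alone was raised for KdV in \cite[Open Problems 5.2 and 5.3]{CRZ}.

For KP--II, Rivas and Sun \cite{RS} studied internal control near zero on the torus. Capistrano-Filho, Gallego and Mu\~noz \cite{CGM} studied boundary control of the linearized equation and found that it too has critical lengths. They also point out that the hidden regularity theory used for KdV had no counterpart for KP--II. For the nonlinear equation on a rectangle we know of no well--posedness theorem in $L^2$ and no boundary controllability result, even for small data. Here we settle both questions without any smallness assumption.

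\begin{definition}
We say that \eqref{kp} is globally exactly controllable in time $T$ if for all $u_0,u_1\in L^2(\Omega)$ there is $(h,g)\in\cH_T$ such that the solution satisfies $u(\cdot,T)=u_1$.
\end{definition}

Solutions are defined in Section~\ref{sec:notion}, together with the restricted norm space $X_T$. The first theorem says that they exist.

\begin{theorem}\label{thm:gwp}
Fix $L,B,T>0$. For every $u_0\in L^2(\Omega)$ and $(h,g)\in\cH_T$, the problem \eqref{kp} has a unique solution $u\in C([0,T];L^2(\Omega))\cap X_T$. The solution map is Lipschitz on bounded sets. If $u_{\rm lin}$ solves the linearized problem with the same data, then the map $(u_0,h,g)\mapsto u-u_{\rm lin}$ takes bounded sets to relatively compact subsets of $C([0,T];L^2(\Omega))$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:control}
For all $L,B,T>0$ the system \eqref{kp} is globally exactly controllable in time $T$.
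\end{theorem}

Neither control can be dropped:

\begin{theorem}\label{thm:one}
Fix $L,B,T>0$ and $u_0\in L^2(\Omega)$. The states reached from $u_0$ at time $T$ with $g\equiv0$ form a meager subset of $L^2(\Omega)$. The same is true with $h\equiv0$.
\end{theorem}

\begin{rmk}
There are no exceptional rectangles in Theorem~\ref{thm:control}. The controls we construct are large, and we do not claim that small states can be joined by small controls. The obstruction in Theorem~\ref{thm:one} comes from large transverse frequencies and is already present in the linearized system.
\end{rmk}

Our starting point is the method of \cite{EGT}. There the Fourier--Laplace transform separates the response to boundary data into traveling and evanescent waves. Both are estimated in Bourgain spaces with exponent $b<\frac12$, and sharp cutoffs are handled by $A_2$ weights. The sign in the KP--II resonance identity then gives a nonlinear estimate with regularity to spare. We apply this scheme in the direction of propagation, where the characteristic equation is quartic. The evanescent roots give the missing trace estimates. An $A_2$ weight takes care of the walls $y=0,B$, and the spare regularity gives the compactness needed to pass from approximate to exact controllability. We also use Kato's exponential weight \cite{Kato}, the global relation of Fokas \cite{Fok}, and restricted norms with a dissipative part as in \cite{MR}. For related one dimensional arguments see \cite{BSZ,CK}.

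Large states need one more idea. Since $v=g-\int_x^Lu_y\,dx'$, the boundary value $g$ is felt at once as a force independent of $x$. As in Coron's return method \cite{Cor} and in \cite{Cha}, we use it to create a strong current which flushes the rectangle. Such a current violates the Dirichlet conditions at $x=0,L$, and unlike in \cite{Cha} these are not at our disposal. We therefore superpose a rapid oscillation. Its evanescent waves interact quadratically and produce a negative mean value just outside the boundary layer, which we match to the current. This is an analogue of acoustic streaming. Quadratic effects of oscillating boundary data for KdV appear in \cite{BL,CKN}. The last step, a fixed point argument based on approximate controllability with parameters, is in the spirit of \cite{AS}.

The paper is organized as follows. In Section 2 we define the function spaces and the solutions. Sections 3 and 4 contain the linear and the nonlinear estimates, and Section 5 the proof of Theorem~\ref{thm:gwp}. In Section 6 we prove approximate controllability. Theorems~\ref{thm:control} and \ref{thm:one} are proved in Section 7. Section 8 is an Appendix with two elementary lemmas.

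\subsection{Notation}

We write $Q_T=\Omega\times(0,T)$ and $\la\xi\ra=(1+\xi^2)^{1/2}$. An unlabeled norm is an $L^2$ norm. The variables dual to $(x,y,t)$ are $(\xi,\eta,\tau)$. Here $\eta\in\frac\pi B\mathbb Z$, with counting measure. Implicit constants may depend on $L$, $B$ and an upper bound for $T$.

For a function $u$ on $Q_T$, we let $u^\circ$ be its extension which is odd and $2B$--periodic in $y$ and vanishes for $(x,t)\notin(0,L)\times(0,T)$. We put $\varsigma(y)=\operatorname{sign}\sin(\pi y/B)$, so that $(u_1u_2)^\circ=\varsigma u_1^\circ u_2^\circ$. The letter $\mu$ denotes a smooth function supported in $(-\frac L4,\frac L4)$ and equal to $1$ near $0$.

\section{Notion of a solution}\label{sec:notion}

We begin with the linear problem
\begin{equation}\label{lin}
u_t+u_x+u_{xxx}+v_y=F,\qquad v_x=u_y,
\end{equation}
with the initial and boundary conditions of \eqref{kp}. Expand $u,u_0,h,F$ in sine series in $y$, and $v,g$ in cosine series. The mean of $v$ in $y$ equals that of $g$ and does not affect $u$. For $\eta>0$ the coefficients, denoted by the same letters, solve
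\begin{equation}\label{mode}
\left\{
\begin{array}{l}
u_t+u_x+u_{xxx}-\eta v=F,\qquad v=g-\eta\int_x^Lu\,dx',\\
u(0,t)=u(L,t)=0,\quad u_x(L,t)=h,\quad u(\cdot,0)=u_0.
\end{array}
\right.
\end{equation}

We recall the linear theory of \cite[Sections 3 and 4]{Ros}, which is the case $\eta=0$. For $u_0\in L^2$, $h\in L^2$ and $F\in L^1_tL^2_x$ there is a unique mild solution in $C_tL^2_x\cap L^2_tH^1_0$. It depends continuously on the data. For data in $C_c^\infty$ it is classical, that is, it belongs to $C^1_tL^2_x\cap C_tH^3_x$. Since $\int_x^L$ is a bounded operator on $L^2$, the same holds for each fixed $\eta$ and $g\in L^2$.

Put $h_-=u_x|_{x=0}$ and $g_-=v|_{x=0}$. For smooth $\phi=\phi(x)$, integration by parts gives
\begin{multline}\label{energy}
\frac d{dt}\int\phi u^2+\int\phi'(3u_x^2+v^2)+\phi(0)(h_-^2+g_-^2)\\
=\phi(L)(h^2+g^2)+\int(\phi'+\phi''')u^2+2\int\phi uF.
\end{multline}
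By density, $h_-$ is defined in $L^2(0,T)$ for every mild solution and \eqref{energy} remains valid. Also by density, the reflection
\begin{equation}\label{reflect}
(u,v,F)(x,t)\mapsto(u,-v,-F)(L-x,T-t)
\end{equation}
takes solutions to solutions. The new control is $-(h_-,g_-)(T-t)$. By the solution of \eqref{lin} we mean the series whose coefficients solve \eqref{mode}.

The symbol of \eqref{mode} on $e^{zx+i\tau t}$ is
$$P(z)=i\tau+z+z^3-\eta^2/z.$$
Define
$$D=\la\xi\ra^2+\frac{\eta^2}{\la\xi\ra^2},\qquad \sigma=\tau-\xi^3+\frac{\eta^2\xi}{\la\xi\ra^2},\qquad m=D+|\sigma|.$$
Note that $D\geq\max(1,2|\eta|)$. A calculation gives $P(i\xi-1)+3=D+2\xi^2+i(\sigma+4\xi)$, and hence
\begin{equation}\label{symbol}
|P(i\xi-1)+3|\approx m.
\end{equation}
We fix
$$\nu=10^{-3},\qquad \beta=\tfrac12-\nu,\qquad b=\tfrac12-\tfrac\nu2,\qquad w=D^{\frac12-b}m^b.$$
Then $\max(D^{1/2},m^b)\le w\le m^{1/2}$. For functions on $\R\times(\R/2B\mathbb Z)\times\R$ we set
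$$\|f\|_X=\|w\widehat f\|,\qquad \|f\|_{X^*}=\|w^{-1}\widehat f\|,\qquad \|f\|_{Y^\theta}=\|m^\theta\widehat f\|.$$
The space $X_T$ consists of the functions on $Q_T$ with $\|u\|_{X_T}:=\|u^\circ\|_X<\infty$. No choice of extension is involved.

\begin{lemma}\label{lem:spaces}
i) Multiplication by a function in $C_c^\infty(\R_x)$ is bounded on $X$ and on $X^*$. So is multiplication by the characteristic function of a time interval, uniformly in the interval.\\
ii) Multiplication by $\varsigma$ is bounded on $Y^{1/5}$.\\
iii) We have $\|u^\circ\|_{Y^\beta}\les T^{b-\beta}\|u\|_{X_T}$, and $u\mapsto u^\circ$ is compact from $X_T$ to $Y^\beta$.\\
iv) $Y^\beta$ embeds in $L^3$.
\end{lemma}

\begin{proof}
We use the theorem of \cite{HMW}: the Hilbert transform on $\R$, and its discrete version on $\mathbb Z$, are bounded on $L^2$ with an $A_2$ weight, with a bound depending only on the $A_2$ constant.

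i) Since $|\partial_\xi\sigma|\le3D$, we have $w(\xi+\xi')\les\la\xi'\ra^2w(\xi)$. This gives the first claim. The second holds because $(D+|\sigma|)^{\pm2b}$ is an $A_2$ weight in $\tau$, uniformly in $(\xi,\eta)$.

ii) Fix $(\xi,\tau)$. By \eqref{symbol}, $m\approx\la\xi\ra^{-1}|\eta-\eta_0||\eta+\eta_0|$ for some $\eta_0\in\mathbb C$. The weights $|\eta\pm\eta_0|^{4/5}$ are in $A_2(\R)$ uniformly in $\eta_0$, and so is their geometric mean. Thus $m^{2/5}$ is an $A_2$ weight in $\eta$. Since $|\partial_\eta m|\les|\eta|\le m$, its restriction to the lattice is a discrete $A_2$ weight. The Fourier coefficients of $\varsigma$ are $(1-(-1)^n)/(i\pi n)$, and the claim follows.

iii) A function of $t$ supported in $[0,T]$ satisfies $\|f\|\les T^b\||\tau-\tau_0|^b\widehat f\|$ for every $\tau_0$, by the H\"older and Sobolev inequalities. Hence $\|u^\circ\|_{Y^0}\les T^b\|u^\circ\|_{Y^b}$, and we interpolate. Compactness holds because $u^\circ$ has fixed compact support and $m^\beta/w\to0$ at infinity.

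iv) The set $\{m\le R\}$ has measure $O(R^{5/2})$, so $m^{-\beta}\in L^6$. Now use the H\"older and Hausdorff--Young inequalities.
\end{proof}

Since $w\geq\la\xi\ra$, we have $X_T\subset L^2_{y,t}H^1_0(0,L)$. Therefore $uu_x\in L^1_{y,t}L^2_x$ for $u\in X_T$, and each sine coefficient of $uu_x$ is in $L^1_tL^2_x$.

\begin{definition}
A function $u\in C([0,T];L^2(\Omega))\cap X_T$ is a solution of \eqref{kp} if it is the solution of \eqref{lin} with $F=-uu_x$.
\end{definition}

Solutions on adjacent time intervals can be concatenated. By Lemma~\ref{lem:spaces}, they can also be restricted to subintervals.

\section{A priori linear estimates}

\begin{prop}\label{prop:lin}
Suppose that $F^\circ\in X^*$ and that the sine coefficients of $F$ are in $L^1_tL^2_x$. Then the solution of \eqref{lin} satisfies
$$\|u\|_{C_tL^2}+\|u\|_{X_T}+\|v\|_{L^2(Q_T)}+\|(h_-,g_-)\|_{\cH_T}\les\|u_0\|+\|(h,g)\|_{\cH_T}+\|F^\circ\|_{X^*}.$$
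\end{prop}

\begin{proof}
It suffices to prove this for \eqref{mode} uniformly in $\eta$, and then to sum the squares. Let $I$ be the right hand side, and let
$$E=\sup_t\|u(t)\|+\|h_-\|+\|g_-\|<\infty.$$
We will show that
\begin{equation}\label{XE}
\|u\|_{X_T}\les E+I.
\end{equation}
Then \eqref{energy} with $\phi=1$ and Lemma~\ref{lem:spaces} give $E^2\les I^2+I(E+I)$, so that $E\les I$. The bound for $v$ follows from \eqref{energy} with $\phi=x$.

Write $\widetilde u(x,\tau)=\int_0^Te^{-i\tau t}u\,dt$. For each $\tau$ we have
$$i\tau\widetilde u+\widetilde u_x+\widetilde u_{xxx}-\eta\widetilde v=G:=\widetilde F+u_0-e^{-i\tau T}u(T).$$
In particular $\widetilde u\in H^3(0,L)$. Integrating against $e^{-zx}$, $z\neq0$, we obtain
\begin{equation}\label{global}
P(z)\int_0^Le^{-zx}\widetilde u\,dx=\int_0^Le^{-zx}G\,dx-\Big[e^{-zx}\Big(\widetilde u_{xx}+z\widetilde u_x+\frac\eta z\widetilde v\Big)\Big]_{x=0}^{x=L}.
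\end{equation}
Put
$$H=|\widetilde h|+|\widetilde g|+|\widetilde h_-|+|\widetilde g_-|,\qquad H_2=|\widetilde u_{xx}(0,\tau)|+|\widetilde u_{xx}(L,\tau)|,$$
and $\rho=1+|\tau|^{1/3}+|\eta|^{1/2}$. We have $\|H\|_{L^2_\tau}\les E+I$.

\smallskip\noindent
\textsc{Step 1:} The trace estimate
\begin{equation}\label{hidden}
\|\rho^{-1}H_2\|_{L^2_\tau}\les E+I.
\end{equation}

With $z=i\rho\theta$, the equation $P(z)=0$ reads
$$\theta^4-\rho^{-2}\theta^2-\tau\rho^{-3}\theta-\eta^2\rho^{-4}=0.$$
For large $\rho$ the roots satisfy $\sum|\theta_j|^2\approx1$, while $\sum\theta_j^2=2\rho^{-2}$. So there is a conjugate pair with $|\Im\theta|\approx1$. This gives roots $z_\pm$ of $P$ with $\pm\Re z_\pm\approx|z_\pm|\approx\rho$. For bounded $\rho$ we take $z_\pm=\pm1$ instead, and then $P(z_\pm)=O(1)$.

Use \eqref{global} at $z_+$, and at $z_-$ after multiplying by $e^{z_-L}$. This is a linear system for the two boundary values of $\widetilde u_{xx}$. Its coefficients are bounded, and its determinant has modulus $|1-e^{-(z_+-z_-)L}|\gtrsim1$. Therefore
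$$H_2\les\rho H+\|\widetilde u\|_{L^2_x}+\Big|\int_0^Le^{-z_+x}G\,dx\Big|+\Big|\int_0^Le^{z_-(L-x)}G\,dx\Big|.$$
The first two terms are acceptable. The last two are alike, so we treat the third.

Since $|d\tau|\le3\rho^2|d\rho|$ and the Laplace transform is bounded on $L^2(\R^+)$,
$$\int\rho^{-2}\Big(\int_0^Le^{-c\rho x}|u_0|\,dx\Big)^2d\tau\les\|u_0\|^2.$$
The same holds for $u(T)$. For the contribution of $F$, multiply $e^{-z_+x}$ by $\chi(\rho x)$, where $\chi$ is smooth, vanishes on $(-\infty,-1]$ and equals $1$ on $[0,\infty)$. The Fourier transform of the product is $O(\rho^{-1}\la\xi/\rho\ra^{-4})$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:integrals}(d),
$$\Big|\int_0^Le^{-z_+x}\widetilde F\,dx\Big|\les\rho\,\|w^{-1}\widehat{F^\circ}\|_{L^2_\xi}.$$
This proves \eqref{hidden}.

\smallskip\noindent
\textsc{Step 2:} Proof of \eqref{XE}.

Take $z=i\xi-1$ in \eqref{global}. The integral on the left is then the Fourier transform of $f=e^xu^\circ$. Since $|z|+|\eta/z|\les D^{1/2}$, \eqref{symbol} gives
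$$w|\widehat f|\les\frac wm\Big(|\widehat f|+|\widehat{e^xF^\circ}|+|\widehat{e^xu_0}|+|\widehat{e^xu(T)}|+D^{1/2}H+H_2\Big),$$
where $u_0$ and $u(T)$ are extended by zero. We take the $L^2_{\xi,\tau}$ norm. For the first two terms we use $w/m\le1/w\le1$. For the next two we use Lemma~\ref{lem:integrals}(a). For the last two we use parts (b) and (c) of that lemma and \eqref{hidden}. The factors $e^{\pm x}$ are harmless by Lemma~\ref{lem:spaces}, and \eqref{XE} follows.
\end{proof}

\section{Nonlinear estimates}

For $|\xi|\geq1$ put $\lambda=\tau-\xi^3+\eta^2/\xi$. Then $|\lambda-\sigma|\le D$, so $m\approx D+|\lambda|$. If $(\xi,\eta,\tau)$ is the sum of $(\xi_j,\eta_j,\tau_j)$, $j=1,2$, we have the identity
\begin{equation}\label{res}
\lambda_1+\lambda_2-\lambda=3\xi\xi_1\xi_2+\frac{(\eta_1\xi-\eta\xi_1)^2}{\xi\xi_1\xi_2},
\end{equation}
in which the two terms on the right cannot cancel. The next lemma is a version of the $L^4$ estimates of \cite{Bou,MST}.

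\begin{lemma}\label{lem:L4}
If $\widehat f$ is supported where $|\xi|\approx N\gg1$, then $\|f\|_{L^4}\les N^{9\nu}\|f\|_{Y^\beta}$.
\end{lemma}

\begin{proof}
We may assume $\xi>0$ on the support. The set $\{\xi\approx N,\ m\le R\}$ has measure $O(N^2R^{3/2})$. Hence the $L^4$ norm of $m^{-\beta}$ on $\{\xi\approx N,\ m\geq N^8\}$ is $O(1)$, and the Hausdorff--Young inequality handles this region.

There remain $O(\log N)$ dyadic pieces $f_R$, on which $m\approx R$ with $N^2\les R\les N^8$. It suffices to prove
\begin{equation}\label{fR}
\|f_R\|_{L^4}\les R^{1/2}(\log N)^{1/4}\|f_R\|.
\end{equation}
Fix $(\xi,\eta,\tau)$ and consider the set of $(\xi_1,\eta_1,\tau_1)$ with $\xi_1,\xi_2\approx N$ and $|\lambda_1|,|\lambda_2|\les R$. Let
$$A=\lambda+3\xi\xi_1\xi_2=\lambda+\tfrac34\xi^3-3\xi(\xi_1-\xi/2)^2.$$
By \eqref{res}, for given $\xi_1$ there are $O(1+N^{1/2}R(R+|A|)^{-1/2})$ values of $\eta_1$. Moreover, for some constant $c_0$,
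$$R+|A|\gtrsim N\big\la|\xi_1-\xi/2|-c_0\big\ra^2.$$
Integrating in $\xi_1$ and $\tau_1$, we see that the set has measure $O(R(N+R\log N))$. The Cauchy--Schwarz inequality applied to $\widehat f_R*\widehat f_R$ gives \eqref{fR}.
\end{proof}

\begin{theorem}\label{thm:bil}
We have $\|\partial_x(\varsigma f_1f_2)\|_{Y^{-\beta}}\les\|f_1\|_{Y^\beta}\|f_2\|_{Y^\beta}$.
\end{theorem}

\begin{proof}
We use duality and a dyadic decomposition in $\xi$. Multiplication by $\varsigma$ does not change $\xi$, so the two largest frequencies are comparable. It therefore suffices to prove
\begin{equation}\label{tri}
N\Big|\int\varsigma f_1f_2f_3\Big|\les N^{-1/100}
\end{equation}
when $\|f_j\|_{Y^\beta}=1$, $f_1$ has frequency $\la\xi\ra\approx M\les N$, and $f_2,f_3$ have frequency $\la\xi\ra\approx N$.

\smallskip\noindent
\textsc{Case 1:} $M\les N^{1/4}$.

We have $\|m^{-\beta}\|_{L^6_\tau}\approx D^{\nu-1/3}$. The Hausdorff--Young inequality in $t$ and Minkowski's inequality give
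$$\|f_2\|_{L^3_tL^2_{x,y}}+\|f_3\|_{L^3_tL^2_{x,y}}\les N^{2\nu-\frac23}$$
and
$$\|f_1\|_{L^3_tL^\infty_{x,y}}\les\|D^{\nu-\frac13}\|_{L^2_{\xi,\eta}(\la\xi\ra\approx M)}\les M^{\frac56+2\nu}.$$
Thus the left side of \eqref{tri} is $O(N^{-\frac18+5\nu})$.

\smallskip\noindent
\textsc{Case 2:} $M\gg N^{1/4}$.

Write $f=f^{\rm lo}+f^{\rm hi}$, where $f^{\rm lo}$ is the part with $|\lambda|<cMN^2$. If $c$ is small, \eqref{res} shows that three low parts do not interact. Hence
$$\int\varsigma f_1f_2f_3=\int f_1^{\rm hi}f_2\,\varsigma f_3+\int f_1^{\rm lo}f_2^{\rm hi}\,\varsigma f_3+\int f_1^{\rm lo}f_2^{\rm lo}(\varsigma f_3)^{\rm hi}.$$
Clearly $\|f_j^{\rm hi}\|\les(MN^2)^{-\beta}$. By Lemma~\ref{lem:spaces} and $m\gtrsim N^2$,
$$\|(\varsigma f_3)^{\rm hi}\|\les(MN^2)^{-\frac15}\|f_3\|_{Y^{1/5}}\les M^{-\frac15}N^{-2\beta}.$$
In each integral we put the high factor in $L^2$. The other two go in $L^4$, using Lemma~\ref{lem:L4} and $|\varsigma|=1$. The left side of \eqref{tri} is then $O(N^{20\nu}M^{-1/5})=O(N^{20\nu-\frac1{20}})$.
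\end{proof}

\section{Global well--posedness and smoothing}

We prove Theorem~\ref{thm:gwp}. Since $Y^{-\beta}\subset X^*$, Theorem~\ref{thm:bil} and Lemma~\ref{lem:spaces} give
\begin{equation}\label{bilT}
\|(\partial_x(u_1u_2))^\circ\|_{X^*}\les\|u_1^\circ\|_{Y^\beta}\|u_2^\circ\|_{Y^\beta}\les T^\nu\|u_1\|_{X_T}\|u_2\|_{X_T}.
\end{equation}
By Proposition~\ref{prop:lin} and the contraction principle, a solution exists for a time depending only on $\|u_0\|+\|(h,g)\|_{\cH_T}$. It is a Lipschitz function of the data. The same estimates on short subintervals give uniqueness.

Whenever Proposition~\ref{prop:lin} applies, we may sum \eqref{energy} over $\eta$ after integrating in time. The last term becomes a pairing of $X$ with $X^*$. For $u\in X_T$ this pairing satisfies
\begin{equation}\label{cubic}
-2\int_0^t\!\!\int_\Omega\phi u\cdot uu_x=\frac23\int_0^t\!\!\int_\Omega\phi'u^3.
\end{equation}
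Indeed, $-\int\phi f\,\partial_x(\varsigma f^2)=\frac23\int\varsigma\phi'f^3$ for Schwartz functions $f$, and both sides are continuous on $X$ by Theorem~\ref{thm:bil} and Lemma~\ref{lem:spaces}.

With $\phi=1$ we obtain
$$\|u(t)\|^2+\|(h_-,g_-)\|_{\cH_t}^2=\|u_0\|^2+\|(h,g)\|_{\cH_t}^2.$$
So the local result can be iterated with a fixed step up to time $T$, and the solution map is Lipschitz on bounded sets.

Finally, by Proposition~\ref{prop:lin} and \eqref{bilT}, $u-u_{\rm lin}\in C_tL^2$ is a continuous quadratic function of $u^\circ\in Y^\beta$. For bounded data, $u^\circ$ stays in a relatively compact subset of $Y^\beta$ by Lemma~\ref{lem:spaces}. This completes the proof. \qed

\smallskip
For later use we write, with $\mathbf c=(h,g)$,
\begin{equation}\label{endpoint}
u(T)=Su_0+\mathcal B\mathbf c+\cN(u_0,\mathbf c),\qquad u_{\rm lin}(T)=Su_0+\mathcal B\mathbf c.
\end{equation}
The map $\cN$ is continuous and compact, and it is $O(\|u_0\|^2+\|\mathbf c\|^2)$ near zero. For $\mathbf c=0$ the function $\|u_{\rm lin}(t)\|$ is nonincreasing. Hence $\|S\|\le1$ and $T\|Su_0\|^2\le\|u_{\rm lin}\|^2_{L^2(Q_T)}$, so $S$ is compact by Lemma~\ref{lem:spaces}. The norm of $X_T$ is invariant under \eqref{reflect}, so this reflection also preserves solutions of \eqref{kp}.

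\section{Approximate controllability}

\begin{prop}\label{prop:approx}
Let $u_0\in L^2(\Omega)$ and $0<\eps<\frac1{10}$. Let $\mathcal P$ be a bounded subset of a finite dimensional subspace of $C_c^\infty(\Omega)$. There are $\delta\in(0,\eps)$ and a continuous map $\mathcal P\ni p\mapsto(h,g)\in\cH_\delta$ such that the solution of \eqref{kp} satisfies $\|u(\delta)-p\|\le5\eps$.
\end{prop}

We construct an approximate solution in two lemmas and then prove that it is stable. Fix $p_0\in C_c^\infty(\Omega)$ with $\|u_0-p_0\|\le\eps$. The approximate solutions will be affine in $p$, and all bounds and choices of parameters will be uniform for $p\in\mathcal P$.

For a smooth function $U$ on $\overline{Q_\delta}$ put
$$\cR(U)=U_t+U_x+U_{xxx}+UU_x+\int_{L/2}^xU_{yy}\,dx'.$$
We say that $U$ has residual $R$ if $\cR(U)=R+f(y,t)$ with $f$ smooth. In that case
\begin{equation}\label{V}
V=\int_{L/2}^xU_y\,dx'-\int_0^yf\,dy'
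\end{equation}
satisfies $V_x=U_y$ and $U_t+U_x+U_{xxx}+UU_x+V_y=R$. Below, $f$ will not depend on $p$.

\begin{lemma}\label{lem:current}
There are $\delta\in(0,\eps)$ and smooth functions $\bar u(x,y,t)$ and $\alpha(y,t)$ with the following properties.\\
i) $\bar u(\cdot,0)=p_0$, $\bar u(\cdot,\delta)=p$, and $\bar u=0$ for $y=0,B$.\\
ii) $\bar u=-\alpha^2/6$ for $x=0,L$. The function $\alpha$ is independent of $p$, and vanishes for $t=0,\delta$ and near $y=0,B$.\\
iii) $\|\bar u_x\|_{L^1_tL^\infty}\le1$, and $\bar u$ has a residual $\bar R$ with $\|\bar R\|_{L^1_tL^2}\le\eps$.
\end{lemma}

\begin{proof}
Choose $a(y)$ positive on $(0,B)$, with $a(0)=a(B)=0$ and $a''\in C_c^\infty(0,B)$. Let $J\subset(0,B)$ be a compact interval such that $a''$, $p_0$ and all $p\in\mathcal P$ vanish for $y\notin J$. For $0\le s\le1$ put
$$\gamma(s)=\gamma_0s(1-s),\qquad d(y,s)=a(y)\int_0^s\gamma^2,$$
where $\gamma_0$ is so large that $d(y,1)\geq3L$ on $J$.

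Let $Z_*=-\frac{a''}{2a}(x-\frac L2)^2$. Extend $p_0$ and $p$ by zero in $x$. Let $\Phi_0$ and $\Phi_1$ be the products of $p_0-Z_*$ and $p-Z_*$ with a fixed cutoff in $x$, equal to $1$ on $[0,L]$ and supported in $(-L,2L)$. Define
$$Z(x,y,s)=Z_*+\Phi_0\big(x+d(y,s),y\big)+\Phi_1\big(x+d(y,s)-d(y,1),y\big).$$
On $\Omega$ this function equals $p_0$ at $s=0$ and $p$ at $s=1$. It vanishes for $y\notin J$, and
\begin{equation}\label{transport}
Z_s-\gamma^2aZ_x-\gamma^2a''(x-\tfrac L2)=0.
\end{equation}

Now let $s=t/\delta$ and $k=\delta^{-1/2}\gamma(s)\sqrt{a(y)}$. Set
$$u^\flat=-k^2+Z+\Lambda,$$
$$\Lambda=-Z|_{x=0}\,\mu(x)e^{-kx}-Z|_{x=L}\,\mu(L-x)e^{-k(L-x)}.$$
The function $u^\flat$ is smooth, satisfies i), and equals $-k^2$ for $x=0,L$. As $\delta\to0$ we have $\Lambda,\Lambda_{yy}=O(1)$ and $\Lambda_x=O(\delta^{-1/2})$. Also $\Lambda_{xxx}-k^2\Lambda_x=O(1)$, because only terms containing a derivative of $\mu$ survive. Using \eqref{transport}, we find
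$$\cR(u^\flat)=-\partial_t(k^2)+\Lambda_t+O(\delta^{-1/2}).$$
The first term is independent of $x$. The boundary values of $Z$ vanish at $s=0,1$, so they are $O(\gamma)$. It follows that
$$|\Lambda_t|\les\delta^{-1}\big(e^{-kx/2}+e^{-k(L-x)/2}\big),$$
and $\|\Lambda_t\|_{L^1_tL^2}\to0$ by dominated convergence in $(x,y,s)$. Moreover $\|u^\flat_x\|_{L^1_tL^\infty}=O(\delta^{1/2})$. We fix $\delta$ so that $u^\flat$ satisfies iii) with strict inequalities.

Since $k$ is not smooth at $y=0,B$, we modify $u^\flat$ in the corners. Let $\chi\in C_c^\infty(0,B)$ equal $1$ on $[\ell,B-\ell]$, with $|\chi^{(j)}|\les\ell^{-j}$. Put
$$\bar u=u^\flat+k^2(1-\chi^2)\Big(\mu\big(\tfrac x{\sqrt\ell}\big)+\mu\big(\tfrac{L-x}{\sqrt\ell}\big)\Big),\qquad \alpha=\sqrt6\,k\chi.$$
Then i) and ii) hold. As $\ell\to0$ the added term is $O(\ell)$. Each $x$ derivative costs $\ell^{-1/2}$ and each $y$ derivative costs $\ell^{-1}$. Hence the residual changes by $O(\ell^{-1/2})$ on a set of area $O(\ell^{3/2})$, that is, by $O(\ell^{1/4})$ in $L^2(\Omega)$. The $x$ derivative changes by $O(\ell^{1/2})$. So iii) holds for small $\ell$.
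\end{proof}

Next we remove the boundary values $-\alpha^2/6$. Their sign is essential. For a large parameter $N$ define
\begin{equation}\label{omega}
\begin{aligned}
\omega&=(1+Nx)^{-\frac52}+(1+N(L-x))^{-\frac52},\\
\omega_1&=N^2(1+Nx)^{-\frac92}+N^2(1+N(L-x))^{-\frac92}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:layer}
For $N\geq1$ there is a smooth function $U$ which vanishes on $\partial\Omega$, equals $\bar u$ at $t=0,\delta$, and has a residual $R$, such that
$$|U|\le C_0N,\qquad |U_x|\le|\bar u_x|+C_0(\omega_1+N^{-1}),\qquad |R|\le|\bar R|+C_0N^{-1}(1+\omega_1).$$
The constant $C_0\geq1$ is independent of $N$.
\end{lemma}

\begin{proof}
Let $\vartheta=N^3t$ and
$$U^{\rm int}=\bar u+N\alpha\cos\vartheta+N^{-2}\Gamma\sin\vartheta,\qquad \Gamma=-\alpha\bar u_x-(x-\tfrac L2)\alpha_{yy}.$$
By the choice of $\Gamma$,
$$\cR(U^{\rm int})=\cR(\bar u)+\partial_t(N\alpha\cos\vartheta)+O(N^{-1}).$$
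The middle term is independent of $x$, so $U^{\rm int}$ has residual $\bar R+O(N^{-1})$.

We now construct real profiles $W_j(r,\vartheta)$, $r\geq0$, which are periodic in $\vartheta$ and vanish at $r=0$. With $\mathcal D=\partial_\vartheta+\partial_r^3$, we require
\begin{equation}\label{profiles}
\begin{aligned}
\mathcal DW_1&=0,&\qquad \mathcal DW_2&=-W_1\partial_rW_1,\\
\mathcal DW_3&=-\partial_r(W_1W_2),&\qquad \mathcal DW_4&=-\partial_rW_1.
\end{aligned}
\end{equation}
Let $\kappa=-(\sqrt3+i)/2$ be the evanescent root of $\kappa^3=-i$, and take
$$W_1=\Re\big[e^{i\vartheta}(1-e^{\kappa r})\big].$$

For $n\neq0$, consider $inW+W'''=f$, where $f$ is a finite sum of polynomials times decaying exponentials. There is a solution of the same form. Since $z^3=-in$ has a root with $\Re z<0$, we can also arrange $W(0)=0$. This defines the harmonics $n=\pm2$ of $W_2$. As the mean of $W_2$ in $\vartheta$ we take
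$$M(r)=-\tfrac16-\tfrac1{12}e^{-\sqrt3r}+\tfrac12\Re(\kappa^{-2}e^{\kappa r}).$$
The mean of $\frac12W_1^2$ is $\frac14|1-e^{\kappa r}|^2=\frac14-M''$, so $M$ solves the averaged equation. Also $M(0)=0$, because $\Re\kappa^{-2}=\frac12$. The equations for $W_3$ and $W_4$ involve only odd harmonics, so they are solved as above. The functions $W_1-\cos\vartheta$, $W_2+\frac16$, $W_3$, $W_4$ and their derivatives decay exponentially in $r$.

With $r=Nx$ put
\begin{multline*}
\mathcal L_0=N\alpha(W_1-\cos\vartheta)+\alpha^2(W_2+\tfrac16)\\
+N^{-1}(\alpha^3W_3+\alpha W_4)-N^{-2}\Gamma|_{x=0}\,e^{-r}\sin\vartheta.
\end{multline*}
Define $\mathcal L_L$ in the same way, using $r=N(L-x)$, $W_j(r,-\vartheta)$ and $\Gamma|_{x=L}$. Let
$$U=U^{\rm int}+\mu(x)\mathcal L_0+\mu(L-x)\mathcal L_L.$$
By Lemma~\ref{lem:current}, $U$ has the required values on $\partial\Omega$ and at $t=0,\delta$. The bounds for $U$ and $U_x$ are immediate.

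Consider the contribution of $\mu\mathcal L_0$ to $\cR(U)$. Terms containing $1-\mu$ or a derivative of $\mu$ are exponentially small in $N$. The nonlocal term is $O(Ne^{-cr})$. So are the terms in which $\partial_t$ falls on $\alpha$, and those containing $\Gamma$. With an error of the same size we may replace $\bar u$ by its boundary value $-\alpha^2/6$ in $\partial_x(U^{\rm int}\mathcal L_0)$. What remains is
\begin{multline*}
N^4\alpha\,\mathcal DW_1+N^3\alpha^2(\mathcal DW_2+W_1\partial_rW_1)\\
+N^2\alpha^3\big(\mathcal DW_3+\partial_r(W_1W_2)\big)+N^2\alpha(\mathcal DW_4+\partial_rW_1)+O(Ne^{-cr}).
\end{multline*}
By \eqref{profiles} this is $O(Ne^{-cr})=O(N^{-1}\omega_1)$. For $\mathcal L_L$ the four displayed terms all change sign, and the conclusion is the same.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Define $V$ by \eqref{V} and take $(h,g)=(U_x,V)|_{x=L}$. This control is affine in $p$. Let $u$ be the solution of \eqref{kp} given by Theorem~\ref{thm:gwp}. The smooth pair $(U,V)$ solves \eqref{lin} with $F\in L^2$, so $U\in X_\delta$ by Proposition~\ref{prop:lin}. The difference $(z,\zeta)=(u-U,v-V)$ solves \eqref{lin} with zero control and
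$$F=-\partial_x(Uz)-zz_x-R,\qquad \|z(0)\|\le\eps.$$

Let $K=14C_0$ and $\phi=1+K\int_0^x\omega$. For large $N$ we have $1\le\phi\le2$. Put
$$\mathcal E=\int_\Omega\phi z^2,\qquad \cK^2=\int_\Omega\omega(z_x^2+\zeta^2).$$
Since $\omega''=\frac{35}4\omega_1$, Lemma~\ref{lem:hardy} gives $\int\phi'''z^2\le\frac{20}7K\int\omega z_x^2$. Therefore \eqref{energy} and \eqref{cubic} imply
$$\mathcal E'+2C_0\cK^2\le K\int\omega(1+U)z^2+\frac{2K}3\int\omega z^3-\int\phi U_xz^2-2\int\phi zR.$$

Suppose that $\|z\|\le1$, and let $o(1)$ refer to $N\to\infty$. By Lemmas~\ref{lem:layer} and \ref{lem:hardy}, the first two terms on the right are $o(1)(1+\cK^2)$. The third is at most
$$\|\bar u_x\|_{L^\infty}\mathcal E+C_0\cK^2+o(1).$$
Since $\int\omega_1\les N$, we have $N^{-1}\int\omega_1|z|\les N^{-1/2}\cK$. So the fourth term is at most $3\|\bar R\|\mathcal E^{1/2}+o(1)(1+\cK^2)$. For large $N$ all multiples of $\cK^2$ are absorbed, and
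$$\mathcal E'\le\|\bar u_x\|_{L^\infty}\mathcal E+3\|\bar R\|\mathcal E^{1/2}+o(1).$$
Gronwall's inequality and Lemma~\ref{lem:current} give
$$\|z(t)\|\le e^{1/2}\big(\sqrt2+\tfrac32\big)\eps+o(1)\le5\eps$$
for large $N$. By continuity, the assumption $\|z\|\le1$ persists on $[0,\delta]$. Since $U(\delta)=p$, the proof is complete.
\end{proof}

\section{Exact controllability}

\begin{proof}[Proof of Theorem~\ref{thm:control}]
It suffices to steer an arbitrary $u_0$ to zero in time less than $T/2$. Indeed, we can then steer $u_1(L-x,y)$ to zero as well, reflect that solution by \eqref{reflect}, and join the two pieces by the zero solution.

We use \eqref{endpoint} on an interval of length $T/4$. Given $q\in L^2(\Omega)$, solve the linear problem with initial state $q(L-x,y)$ and zero control, and reflect. The result is a linear solution ending at $q$. Call its initial state $Aq$ and its control $Cq$, so that
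$$q=SAq+\mathcal BCq.$$
By \eqref{energy}, $\|A\|\le1$ and $\|C\|\le1$. The operator $A$ is conjugate to $S$, hence compact. So there is a finite dimensional subspace of $C_c^\infty(\Omega)$ whose orthogonal projection $\Pi$ satisfies $\|(1-\Pi)A\|\le\frac14$.

Choose $r>0$ so small that $\|\cN(p,\mathbf c)\|\le r/4$ whenever $\|p\|\le2r$ and $\|\mathbf c\|\le r$. Let $\mathcal P$ be the closed ball of radius $r$ in the range of $\Pi$. Proposition~\ref{prop:approx} and Theorem~\ref{thm:gwp} give $\delta<T/4$ and a continuous map $\Psi:\mathcal P\to L^2(\Omega)$ such that $\Psi(p)$ is reached from $u_0$ at time $\delta$ and $\|\Psi(p)-p\|\le r/4$.

For $\|q\|\le r$, start from the state $\Psi(\Pi Aq)$ and apply the control $Cq$. After time $T/4$ the state is $q-\mathcal G(q)$, where
$$\mathcal G(q)=S\big(Aq-\Psi(\Pi Aq)\big)-\cN\big(\Psi(\Pi Aq),Cq\big).$$
We have $\|\mathcal G(q)\|\le3r/4$. The map $\mathcal G$ is continuous, and it is compact because $S$ and $\cN$ are. By Schauder's theorem it has a fixed point, and for this $q$ the final state is zero.
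\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We construct waves which the remaining control cannot excite. For small real $\tau$ the polynomial $z^4+i\tau z-1$ has simple roots $z_1,z_2,z_3$ near $i,-i,1$. The first two are $z_j=i\xi_j(\tau)$, where $\xi_j$ is real and $\tau=\xi_j^3-1/\xi_j$. In particular $\xi_j'>0$.

Choose a nonzero vector $(c_1,c_2,c_3)$, smooth in $\tau$, with $\sum c_jz_j=0$ and one further condition. If $g\equiv0$ we require $\sum c_jz_j^2=0$, and if $h\equiv0$ we require $\sum c_j=0$. For a bump function $\psi$ supported near $0$ put
$$\Theta(r,s)=\int\psi(\tau)e^{i\tau s}\sum_{j=1}^3c_j(\tau)e^{z_j(\tau)r}\,d\tau.$$
Then $\Theta_{rs}+\Theta_{rrrr}=\Theta$. In the quadrant $r,s\le0$ we have $|s+\xi_j'r|\gtrsim|s|+|r|$. Integration by parts in $\tau$ shows that $\Theta$ and its derivatives decay rapidly there. After translating in $s$ and taking a real or imaginary part, we may assume that $\Theta$ is real and that $\Theta_r(\cdot,0)\not\equiv0$ on $r<0$.

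For $\eta\to\infty$ in $\frac\pi B\mathbb N$ let
$$\Theta^\eta=\eta^{3/4}\mu(L-x)\,\Theta\big(\eta^{1/2}(x-L),\eta^{3/2}(t-T)\big),$$
$$U=\eta^{-1}\Theta^\eta_x\sin\eta y,\qquad V=\Theta^\eta\cos\eta y.$$
This pair vanishes near $x=0$ and solves \eqref{lin} with $\|F\|_{L^1_tL^2}=O(\eta^{-1})$. At $x=L$ we have $U=0$ and, in both cases, $hU_x+gV=0$. Polarizing \eqref{energy} with $\phi=1$, we obtain
$$|\la\mathcal B\mathbf c,U(T)\ra_{L^2}|\les\eta^{-1}\|\mathbf c\|$$
for every admissible control $\mathbf c$. Moreover $U(T)\rightharpoonup0$ in $L^2(\Omega)$, while $\|U(T)\|$ has a positive limit.

Let $\mathcal A_n$ be the closure of the set of states reached with $\|\mathbf c\|\le n$. By \eqref{endpoint} and the compactness of $\cN$,
$$\sup_{q\in\mathcal A_n}|\la q,U(T)\ra_{L^2}|\to0.$$
Hence $\mathcal A_n$ contains no ball, and $\bigcup_n\mathcal A_n$ is meager.
\end{proof}

\section{Appendix}

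Here we prove the two elementary lemmas used in Sections 3 and 6.

\begin{lemma}\label{lem:integrals}
With $\rho=1+|\tau|^{1/3}+|\eta|^{1/2}$ we have
\begin{align*}
&{\rm(a)}\ \int\frac{w^2}{m^2}\,d\tau\les1,&&{\rm(b)}\ \int\frac{Dw^2}{m^2}\,d\xi\les1,\\
&{\rm(c)}\ \int\frac{w^2}{m^2}\,d\xi\les\rho^{-2},&&{\rm(d)}\ \int\frac{w^2}{\la\xi/\rho\ra^8}\,d\xi\les\rho^4.
\end{align*}
\end{lemma}

\begin{proof}
We have $w^2/m^2=D^{-1}(D/m)^{2-2b}$ and $2-2b>1$. This gives (a).

In (b) the region $|\xi|\le2$ is trivial, and by symmetry we consider $\xi\geq2$. There $-\partial_\xi\sigma\approx D$, and $D$ changes by a bounded factor on dyadic intervals. If $\xi_0$ minimizes $|\sigma|$ on $[2,\infty)$, then $|\sigma|\gtrsim D\min(|\xi-\xi_0|,\xi)$. So $D/m\les\la\xi-\xi_0\ra^{-1}+\la\xi\ra^{-1}$, and (b) follows.

For (c), let $c>0$ be small. The region $D\geq c\rho^2$ is covered by (b). If $D<c\rho^2$, then $|\xi|\le\rho$, $|\tau|\approx\rho^3$ and $|\sigma-\tau|\le D^{3/2}\ll|\tau|$. Hence $w^2/m^2\le1/m\les\rho^{-3}$, which suffices.

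Finally, $m\les|\tau|+\la\xi\ra D$ implies $w^2\les|\tau|+\la\xi\ra^3+\eta^2\la\xi\ra^{2b-2}$. This gives (d).
\end{proof}

\begin{lemma}\label{lem:hardy}
Let $\omega,\omega_1$ be as in \eqref{omega}. Suppose that $z\in L^2_yH^1_0(0,L)$ and $\zeta\in L^2(\Omega)$, and that $\zeta_x=z_y$ termwise in the cosine series of $\zeta$ and the sine series of $z$. With $\cK^2=\int_\Omega\omega(z_x^2+\zeta^2)$ we have
\begin{gather*}
\int\omega_1z^2\le\frac{16}{49}\int\omega z_x^2,\qquad N\int\omega z^2\les N^{-\frac19}(\|z\|^2+\cK^2),\\
\int\omega|z|^3\les N^{-\frac14}\|z\|(\|z\|^2+\cK^2).
\end{gather*}
\end{lemma}

\begin{proof}
For $\theta=1+Nx$, integration by parts gives
$$\tfrac72N\int\theta^{-9/2}z^2=2\int\theta^{-7/2}zz_x.$$
The first bound follows from the Cauchy--Schwarz inequality and the same argument at $x=L$. The second follows from the first, since $N\omega\le2N^{-1/9}\omega_1^{5/9}$.

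For the third we may assume that the series are finite. Note that $|\omega'|\les(\omega\omega_1)^{1/2}$. Since $\partial_y\int\omega z^2dx=-2\int(\omega z)_x\zeta\,dx$ and $z=0$ at $y=0$, we have
$$\sup_y\int\omega z^2\,dx\les\cK^2.$$
Also
$$\int\sup_x(\omega z^2)\,dy\le\int_\Omega|(\omega z^2)_x|\les\|\omega^{1/2}z\|\,\cK.$$
The product of these two quantities bounds $\|\omega z^2\|^2$. Therefore
$$\int\omega|z|^3\le\|z\|\,\|\omega z^2\|\les\|z\|\,\|\omega^{1/2}z\|^{1/2}\cK^{3/2},$$
and we conclude by the second bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. A. Agrachev and A. V. Sarychev, \emph{Navier--Stokes equations: controllability by means of low modes forcing}, J. Math. Fluid Mech. 7 (2005), 108--152.

\bibitem{BL} J. L. Bona and J. Lenells, \emph{The KdV equation on the half--line: time--periodicity and mass transport}, SIAM J. Math. Anal. 52 (2020), 1009--1039.

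\bibitem{BSZ} J. L. Bona, S. M. Sun and B.-Y. Zhang, \emph{A nonhomogeneous boundary--value problem for the Korteweg--de Vries equation posed on a finite domain}, Comm. Partial Differential Equations 28 (2003), 1391--1436.

\bibitem{Bou} J. Bourgain, \emph{On the Cauchy problem for the Kadomtsev--Petviashvili equation}, Geom. Funct. Anal. 3 (1993), 315--341.

\bibitem{CGM} R. de A. Capistrano-Filho, F. Gallego and R. Mu\~noz, \emph{Critical lengths for the linear Kadomtsev--Petviashvili II equation}, arXiv:2409.03221.

\bibitem{CRZ} E. Cerpa, I. Rivas and B.-Y. Zhang, \emph{Boundary controllability of the Korteweg--de Vries equation on a bounded domain}, SIAM J. Control Optim. 51 (2013), 2976--3010; arXiv:1209.3543.

\bibitem{Cha} M. Chapouly, \emph{Global controllability of a nonlinear Korteweg--de Vries equation}, Commun. Contemp. Math. 11 (2009), 495--521.

\bibitem{CK} J. E. Colliander and C. E. Kenig, \emph{The generalized Korteweg--de Vries equation on the half line}, Comm. Partial Differential Equations 27 (2002), 2187--2266.

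\bibitem{Cor} J.-M. Coron, \emph{Control and Nonlinearity}, Amer. Math. Soc., 2007.

\bibitem{CKN} J.-M. Coron, A. Koenig and H.-M. Nguyen, \emph{On the small--time local controllability of a KdV system for critical lengths}, J. Eur. Math. Soc. 26 (2024), 1193--1253.

\bibitem{EGT} M. B. Erdo\u{g}an, T. B. G\"urel and N. Tzirakis, \emph{The fifth order KP--II equation on the upper half--plane}, arXiv:1903.03580.

\bibitem{Fok} A. S. Fokas, \emph{A Unified Approach to Boundary Value Problems}, SIAM, 2008.

\bibitem{GP} D. A. Gomes and M. Panthee, \emph{Exponential energy decay for the Kadomtsev--Petviashvili (KP--II) equation}, S\~ao Paulo J. Math. Sci. 5 (2011), 135--148.

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well--posedness and scattering for the KP--II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.

\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. 176 (1973), 227--251.

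\bibitem{Kato} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Adv. Math. Suppl. Stud. 8 (1983), 93--128.

\bibitem{MF} D. Mantzavinos and A. S. Fokas, \emph{The Kadomtsev--Petviashvili II equation on the half--plane}, Phys. D 240 (2011), 477--511.

\bibitem{MR} L. Molinet and F. Ribaud, \emph{The global Cauchy problem in Bourgain's--type spaces for a dispersive dissipative semilinear equation}, SIAM J. Math. Anal. 33 (2002), 1269--1296.

\bibitem{MST} L. Molinet, J.-C. Saut and N. Tzvetkov, \emph{Global well--posedness for the KP--II equation on the background of a non--localized solution}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 653--676.

\bibitem{RS} I. Rivas and C. Sun, \emph{Internal controllability of nonlocalized solution for the Kadomtsev--Petviashvili II equation}, SIAM J. Control Optim. 58 (2020), 1715--1734.

\bibitem{Ros} L. Rosier, \emph{Exact boundary controllability for the Korteweg--de Vries equation on a bounded domain}, ESAIM Control Optim. Calc. Var. 2 (1997), 33--55.

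\end{thebibliography}

\end{document}
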